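\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fT}{\mathfrak T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bind}{\mathtt{ind}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A Short Proof of Boutet de Monvel's Index Theorem\\
via Continuous Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact connected manifold with nonempty boundary, and let $\fA$ be
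the norm closure of Boutet de Monvel's algebra in order and class zero.
Melo, Schick and Schrohe proved that $K_i(\fA/\fK)$ is a split extension of
$K_{1-i}(C_0(T^*X^\circ))$ by $K_i(C(X))$, and that the quotient map, followed by
the topological index, computes the Fredholm index. We give a shorter proof of
both results. A density argument for continuous symbols replaces the structure
theory of $\fA$ on which the earlier proofs rest, and the exact sequence of one
pair of compact spaces replaces the mapping cones.
\medskip

{\bf Math.\ Subject Classification}: 58J32, 19K56, 46L80
\end{abstract}

\section*{Introduction}

Boutet de Monvel \cite{BM} attached to every elliptic boundary value problem a
$K$-theory class on the cotangent bundle of the interior, and proved that the
topological index of this class is the index of the problem. Melo, Schick and
Schrohe \cite{MSS} recovered the class, and the theorem, by computing the
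$K$-theory of the symbol algebra. The purpose of this note is to simplify that
computation, including the analysis behind it.

Throughout, $X$ is a compact connected $n$-manifold with boundary
$\partial X\neq\emptyset$ and interior $X^\circ$. It lies in a closed connected
$n$-manifold $\widetilde X$, and it carries a metric which is a product near
$\partial X$. Let $E\ne0$ and $F$ be hermitian bundles over $X$ and $\partial X$.
The classical operators of order and class zero in Boutet de Monvel's calculus,
\[
A=\begin{pmatrix}P_++G&K\\T&S\end{pmatrix}
\quad\text{on}\quad L^2(X,E)\oplus L^2(\partial X,F),
\]
form a $*$-algebra $\cA$; we follow the conventions of \cite{RS,S}. Here $P_+$ is
the compression to $X$ of a pseudodifferential operator $P$ on $\widetilde X$ with
the transmission property. The entries $G$, $K$, $T$ are singular Green, potential
and trace operators, and $S$ is pseudodifferential on $\partial X$. The norm
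closure $\fA$ of $\cA$ contains the compact operators $\fK$, and we put
\[
\Sigma=\Sigma(E,F)=\fA/\fK .
\]
The principal symbol $\sigma$, on $S^*X$, and the boundary symbol $\gamma$, on
$S^*\partial X$, define $*$-homomorphisms on $\Sigma$. They satisfy the basic norm
identity of the calculus \cite[2.3.4.4, Theorem 1]{RS}:
\begin{equation}\label{norm}
\|A\|=\max\{\|\sigma(A)\|,\|\gamma(A)\|\},\qquad A\in\Sigma .
\end{equation}
In particular, an element of $\Sigma$ is determined by its two symbols.

Multiplication operators in the upper left corner give a homomorphism
$m\colon C(X,\End E)\to\Sigma$. We identify $K_i(C(X,\End E))$ with $K_i(C(X))$ by
Morita equivalence. The topological index
$\ind_t\colon K_0(C_0(T^*X^\circ))\to\mathbb Z$ is extension by zero to
$T^*\widetilde X$, followed by the topological index of Atiyah and Singer
\cite{AS}. We shall prove the two main results of \cite{MSS}:

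\begin{theorem}\label{t1}
For $i=0,1$ there is a natural exact sequence
\[
0\to K_i(C(X))\xrightarrow{\ m_*\ }K_i(\fA/\fK)\xrightarrow{\ p\ }
K_{1-i}(C_0(T^*X^\circ))\to0 .
\]
It splits, and hence
$K_i(\fA/\fK)\cong K_i(C(X))\oplus K_{1-i}(C_0(T^*X^\circ))$.
\end{theorem}

\begin{theorem}\label{t2}
If $A\in\fA$ is a Fredholm operator with class $[A]\in K_1(\fA/\fK)$, then
\[
\ind A=\ind_t(p[A]).
\]
The class $p[A]$ equals Boutet de Monvel's class $\bind(A)$ from
{\rm\cite[Theorem 5.21]{BM}}.
\end{theorem}

The proof in \cite{MSS} starts from the description of $\ker\gamma$ and
$\operatorname{im}\gamma$ by Melo, Nest and Schrohe \cite[Sections 2, 3]{MNS}.
There the kernel requires a second norm estimate, modulo operators supported in
the interior, and the range is found entry by entry. The map $p$ is then assembled
from five mapping cones. In \cite{MSSf}, see also \cite[Section 4]{MSSs}, Melo,
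Schick and Schrohe introduced the commutative subalgebra $B\subset\Sigma$ of
symbols which do not depend on the covariable over $\partial X$. Building on an
observation of Boutet de Monvel, they showed that $B$ carries the whole
$K$-theory of $\Sigma$. This is the work closest to ours, and we take the idea of
using $B$ from it. The argument in \cite{MSSf} again needs \cite{MNS} and the
mapping cones, and adds a comparison of two Mayer--Vietoris type sequences.
Mapping cones are also the tool in the more general settings of \cite{DS,ESS}.
An approach to the index by semiclassical deformation is developed in
\cite{ANS1,ANS2}.

What is new here is the proof, which is shortened at three places.
\begin{enumerate}
\item The transmission condition is void for symbols vanishing near the two unit
conormals. By density, every \emph{continuous} symbol with equal values at the
conormals therefore has a preferred lift to $\Sigma$. This one lemma provides the
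embedding of $B$ and all we need about the kernel and range of $\gamma$. No
estimate other than \eqref{norm} is used, and no singular Green operator has to be
constructed.
\item We decompose $\Sigma$ by evaluating $\sigma$ at the conormal. The quotient
is $C(\partial X)$, the same as for $B$, so the five lemma compares $B$ with
$\Sigma$ directly.
\item The spectrum of $B$ is the boundary of a ball bundle whose radius shrinks
to zero at $\partial X$. The exact sequence of this pair is Theorem \ref{t1}, and
its connecting map is the difference bundle construction. This also gives
$p=\bind$, without the lemmas of \cite{MNS} used for that purpose in \cite{MSS}.
\end{enumerate}

We use no result of \cite{MNS,MSS,MSSf,MSSs}. Our tools are the definition of the
calculus with \eqref{norm}, the Toeplitz extension, standard $K$-theory (the
six-term sequence, Bott periodicity and Morita invariance) and, for
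Theorem~\ref{t2}, the Atiyah--Singer theorem on $\widetilde X$. Section
\ref{s1} contains the analysis and Section \ref{s2} two lemmas from $K$-theory.
The theorems are proved in Sections \ref{s3} and~\ref{s4}.

\section{Symbols of Boundary Value Problems}\label{s1}

\subsection{Reduction to Scalar Operators}\label{s11}

Recall that if a projection $e$ generates a unital $C^*$-algebra $R$ as an ideal,
then the inclusion $eRe\to R$ induces isomorphisms in $K$-theory
\cite[Proposition 1.2]{P}.

\begin{lemma}\label{corner}
For all bundles $E'$ and $F'$, the inclusion
$\Sigma(E,F)\to\Sigma(E\oplus E',F\oplus F')$ induces isomorphisms in $K$-theory.
\end{lemma}

\begin{proof}
The image is a corner containing the projection $e$ onto $L^2(X,E)$, so it is
enough to show that $e$ generates the unit ideal. Since $E\ne0$, local orthonormal
frames and a partition of unity give finitely many smooth bundle maps
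$h_j\colon E\oplus E'\to E$ and $l_j\colon F\oplus F'\to E|_{\partial X}$ with
$\sum h_j^*h_j=\Id$ and $\sum l_j^*l_j=\Id$. Let $L_j$ be a potential operator with
principal symbol-kernel $(2|\xi'|)^{1/2}\exp(-|\xi'|x_n)\,l_j$. Both symbols of
$\sum h_j^*eh_j+\sum L_j^*eL_j$ are the identity, so this element is $1$.
\end{proof}

The inclusions
\begin{equation}\label{zigzag}
\Sigma(E,F)\longrightarrow\Sigma(E\oplus\C,F)\longleftarrow\Sigma(\C,0)
\end{equation}
thus identify the $K$-groups of the three algebras. On multiplication operators
they restrict to $C(X,\End E)\to C(X,\End(E\oplus\C))\leftarrow C(X)$, which gives
the Morita isomorphism. So they are compatible with $m_*$, and it suffices to
prove Theorem \ref{t1} for $\Sigma(\C,0)$. Until Section \ref{s4} we take $E=\C$
and $F=0$.

\subsection{Continuous Symbols}

For $f\in C(\R\cup\{\infty\})$ let $W(f)$ be the compression of the Fourier
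multiplier $f(D)$ to $L^2(\R_+)$. Clearly $\|W(f)\|\le\|f\|$. The Fourier
transform and the substitution
\[
z(t)=\frac{it-1}{it+1},\qquad z(\infty)=1,
\]
turn these operators into the Toeplitz operators on the circle, and $V=W(z)$ into
the unilateral shift. Hence \cite[Chapter 7]{D} the operators $W(f)+C$ with $C$
compact form the $C^*$-algebra $\fT$ generated by $V$, and $\tau(W(f)+C)=f$
defines a $*$-homomorphism with kernel $\fK$. Put
\[
\fT_0=\tau^{-1}(C_0(\R)).
\]
This $C^*$-algebra is generated by $1-V$, because $C^*(1-V)\subset\fT_0$,
$1\notin\fT_0$, and $\C1+C^*(1-V)=\fT$.

We view functions on $S^*X$ as homogeneous of degree zero. Let $\nu=dx_n$ be the
inner unit conormal along $\partial X$, and let
\[
\cC=\{a\in C(S^*X):\ a(\nu)=a(-\nu)\text{ on }\partial X\}.
\]
For $a\in\cC$ and $\xi'\in S^*\partial X$, the function $a_{\xi'}(t)=a(\xi'+t\nu)$
is continuous on $\R\cup\{\infty\}$, with value $a(\nu)$ at infinity.

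We need two definitions from the calculus. The transmission condition on $P$ says
that the homogeneous terms $c_j$ of its symbol, $c_j$ of degree $j$, satisfy
\begin{equation}\label{trans}
\partial_x^\beta\partial_\xi^\alpha c_j(\nu)
=(-1)^{j-|\alpha|}\,\partial_x^\beta\partial_\xi^\alpha c_j(-\nu)
\quad\text{for all }\alpha,\beta .
\end{equation}
The boundary symbol of $P_++G$ at $\xi'$ is $W(\sigma(P)_{\xi'})$ plus a compact
operator contributed by $G$. For $A\in\cA$, and by continuity for all
$A\in\Sigma$, we therefore have
\begin{equation}\label{compat}
\sigma(A)\in\cC,\qquad \gamma(A)\in C(S^*\partial X,\fT),\qquad
\tau\big(\gamma(A)(\xi')\big)=\sigma(A)_{\xi'} .
\end{equation}

\begin{lemma}\label{quant}
For every $a\in\cC$ there is a unique $q(a)\in\Sigma$ with
\[
\sigma(q(a))=a,\qquad \gamma(q(a))(\xi')=W(a_{\xi'})
\quad\text{for all }\xi'\in S^*\partial X .
\]
\end{lemma}

\begin{proof}
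By \eqref{norm}, $q(a)$ is unique if it exists, and then $\|q(a)\|=\|a\|$. The
functions $a$ for which it exists thus form a closed linear subspace of $\cC$.

This subspace contains $C(X)$, on which $q=m$. It also contains every smooth $a$
which vanishes near $\pm\nu$. Indeed, extend $a$ to $S^*\widetilde X$, still
vanishing near $\pm\nu$, and quantize it with charts and a partition of unity.
All homogeneous terms in the symbol of the resulting operator $P$ vanish near
$\pm\nu$. So \eqref{trans} holds, and $P_+$ represents $q(a)$.

These two kinds of functions span a dense subspace of $\cC$: after subtracting
from $a\in\cC$ a function on $X$ with boundary values $a(\nu)$, we are left with a
continuous function which is zero at $\pm\nu$.
\end{proof}

Let $B\subset\cC$ consist of the functions which are constant on each cosphere
over $\partial X$. It contains $C(X)$ and $C_0(S^*X^\circ)$. For $a\in B$ we have
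$W(a_{\xi'})=a(\nu)\Id$, so both symbols of $q(a)$ are multiplicative in $a$ and
respect adjoints. Thus $q\colon B\to\Sigma$ is an injective $*$-homomorphism.

\subsection{Evaluation at the Conormal}

Define a $*$-homomorphism and its kernel by
\[
\lambda\colon\Sigma\to C(\partial X),\quad\lambda(A)=\sigma(A)(\nu),
\qquad\Sigma_0=\ker\lambda .
\]
The following proposition takes the place of the structure theorems of \cite{MNS}.
For a similar sequence, in which the range is also reached through elementary
tensors, see \cite[Proposition 3.1]{ANS1}.

\begin{proposition}\label{ses}
The sequence
\[
0\to C_0(S^*X^\circ)\xrightarrow{\ q\ }\Sigma_0\xrightarrow{\ \gamma\ }
C(S^*\partial X)\otimes\fT_0\to0
\]
is exact.
\end{proposition}

\begin{proof}
By \eqref{compat}, $\gamma$ maps $\Sigma_0$ into $C(S^*\partial X)\otimes\fT_0$.
On $C_0(S^*X^\circ)$, the map $q$ is injective and $\gamma\circ q=0$.

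Let $A\in\Sigma_0$ with $\gamma(A)=0$, and put $a=\sigma(A)$. Then $a(\pm\nu)=0$,
and $a_{\xi'}=0$ for all $\xi'$ by \eqref{compat}. So $a$ vanishes over
$\partial X$, that is, $a\in C_0(S^*X^\circ)$. As $A$ and $q(a)$ have the same
symbols, $A=q(a)$.

Given $f\in C(S^*\partial X)$, define a function on $S^*X|_{\partial X}$ by
\[
a(\xi'+t\nu)=f(\xi')\,(1-z(t)),\qquad a(\pm\nu)=0 .
\]
It is continuous because $z(\infty)=1$. Extend it continuously to $S^*X$. Then
$q(a)\in\Sigma_0$ and $\gamma(q(a))=f\otimes(1-V)$. These elements generate
$C(S^*\partial X)\otimes\fT_0$, so $\gamma$ is onto.
\end{proof}

\section{Two Lemmas from K-theory}\label{s2}

The first lemma is a form of Bott periodicity due to Cuntz \cite{C}. We derive it
from the usual form \cite[Chapter 11]{RLL} by a computation which goes back to
Atiyah \cite{A}.

\begin{lemma}\label{toeplitz}
$K_*(R\otimes\fT_0)=0$ for every commutative $C^*$-algebra $R$.
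\end{lemma}

\begin{proof}
We have to show that both connecting maps of
\[
0\to R\otimes\fK\to R\otimes\fT_0\to R\otimes C_0(\R)\to0
\]
are bijective. For unital $R$, the Bott isomorphism
$\beta\colon K_0(R)\to K_1(R\otimes C_0(\R))$ sends the class of a projection $e$
to that of the unitary $1+e\otimes(z-1)$. This unitary lifts to the isometry
$1+e\otimes(V-1)$, whose cokernel projection is $e\otimes(1-VV^*)$. As $1-VV^*$
has rank one, the index map is $-\beta^{-1}$. The same holds for nonunital $R$, by
naturality and the injectivity of $K_0(R)\to K_0(R^+)$. The other connecting map
is, up to isomorphisms, the index map for the suspension of $R$.
\end{proof}

The second lemma computes the $K$-theory of $B$. Let $\rho(x)$ be the distance
from $x$ to $\partial X$, and consider the compact spaces
\[
D=\{(x,\xi)\in T^*X:|\xi|\le\rho(x)\},\qquad
Z=\{(x,\xi)\in T^*X:|\xi|=\rho(x)\},
\]
with projection $\pi$ to $X$. The map $(x,\xi)\mapsto(x,\rho(x)\xi)$ exhibits $D$
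and $Z$ as the unit ball bundle $B^*X$ and the sphere bundle $S^*X$, with each
fibre over $\partial X$ collapsed to a point. Hence $B=C(Z)$, we have
$\partial X\subset Z$ with complement $S^*X^\circ$, and radial rescaling
identifies $D\setminus Z$ with $T^*X^\circ$. Let
\[
\delta\colon K_i(B)\to K_{1-i}(C_0(T^*X^\circ))
\]
be the connecting map of the pair $(D,Z)$.

For $a\in GL_N(B)$, the class $\delta[a]$ is the usual difference class
$[\C^N,\C^N,a]$ of the symbol $a$. Indeed, let $w\in GL_{2N}(C(D))$ lift
$a\oplus a^{-1}$, and let $e=1_N\oplus0$. By definition
$\delta[a]=[wew^{-1}]-[e]$. Now $w$ maps the range of $e$ isomorphically onto that
of $wew^{-1}$, and over $Z$, where both ranges are $\C^N$, this isomorphism is $a$.

\begin{lemma}\label{pair}
The sequence
\[
0\to K_i(C(X))\xrightarrow{\ \pi^*\ }K_i(B)\xrightarrow{\ \delta\ }
K_{1-i}(C_0(T^*X^\circ))\to0
\]
is split exact. Moreover, $K_i(B)$ is the sum of the images of $K_i(C(X))$ and
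$K_i(C_0(S^*X^\circ))$.
\end{lemma}

\begin{proof}
There is a unit covector field $v$ on $X$: take a one-form on $\widetilde X$ with
finitely many zeros, move the zeros into $\widetilde X\setminus X$ by a
diffeomorphism, and normalize. Then $s=\rho v$ is a section of $\pi\colon Z\to X$,
so $s^*$ is a left inverse of $\pi^*$.

Since $\pi\colon D\to X$ is a homotopy equivalence, the restriction map in the
six-term sequence of $(D,Z)$ is identified with
$\pi^*\colon K_i(C(X))\to K_i(B)$. It is split injective in both degrees, which
proves the first claim.

The map $s\circ\pi$ fixes $\partial X\subset Z$. For $y\in K_i(B)$, the class
$y-\pi^*s^*y$ therefore restricts to zero on $\partial X$, and so it comes from
$K_i(C_0(S^*X^\circ))$.
\end{proof}

\section{K-theory of the Symbol Algebra}\label{s3}

We now obtain a direct proof of \cite[Theorem 12]{MSSf} for a single manifold.

\begin{proposition}\label{qiso}
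The map $q_*\colon K_i(B)\to K_i(\Sigma)$ is an isomorphism for $i=0,1$.
\end{proposition}

\begin{proof}
The diagram
\[
\begin{CD}
0@>>>\Sigma_0@>>>\Sigma@>{\lambda}>>C(\partial X)@>>>0\\
@. @AA{q}A @AA{q}A @AA{=}A\\
0@>>>C_0(S^*X^\circ)@>>>B@>>>C(\partial X)@>>>0
\end{CD}
\]
commutes and has exact rows. The left vertical arrow induces isomorphisms in
$K$-theory by Proposition \ref{ses} and Lemma \ref{toeplitz}. By the five lemma,
so does the middle one.
\end{proof}

\begin{definition}
We set $p=\delta\circ q_*^{-1}$. For general $E$ and $F$, we transport this map by
the isomorphisms induced by \eqref{zigzag}.
\end{definition}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $m=q\circ\pi^*$, the isomorphism $q_*$ turns the split exact sequence of
Lemma \ref{pair} into that of the theorem.

The sequence is natural. The algebra $q(B)$ is the closed span of the
multiplication operators and the pseudodifferential operators supported in
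$X^\circ$, and on it $q^{-1}$ is the principal symbol. The pair $(D,Z)$ is
obtained from the radial compactification of $T^*X$ by collapsing the fibres over
$\partial X$. Only the splitting involves a choice, namely that of $v$.
\end{proof}

\begin{remark}
The map $p$ vanishes on the image of $m_*$. On $K_i(C_0(S^*X^\circ))$, the map
$p\circ q_*$ is the connecting map of $(B^*X^\circ,S^*X^\circ)$, by naturality of
$\delta$. Lemma~\ref{pair} and Proposition \ref{qiso} show that these two
properties determine $p$. The map constructed in \cite{MSS} has both, so it is the
same map.
\end{remark}

\section{The Index Theorem}\label{s4}

We first recall what we need about Boutet de Monvel's map $\bind$
\cite[Section 5]{BM}. It serves only for the equality $p=\bind$ and plays no part
in the proof of the index formula. The map assigns a class in
$K_0(C_0(T^*X^\circ))$ to each elliptic operator of the calculus, and by its
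construction:
\begin{enumerate}
\item[(i)] the class is unchanged by homotopies of elliptic operators and by
direct sums with identity operators;
\item[(ii)] if $P$ is elliptic of order zero over $X$ and is a bundle automorphism
near $\partial X$, then $\bind(P_+)$ is the difference class of $\sigma(P)$.
\end{enumerate}
The image of $\cA$ is dense in $\Sigma(E,F)$. Hence every class in
$K_1(\Sigma(E,F))$ contains an elliptic matrix over $\cA$, and a path of
invertibles joining two such matrices can be replaced by a polygon of elliptic
matrices over $\cA$. By (i), $\bind$ is therefore a well-defined function on
$K_1(\Sigma(E,F))$. This is also the meaning of $\bind(A)$ for $A\in\fA$.

\begin{proof}[Proof of Theorem \ref{t2}]
On $K_1$, the inclusions \eqref{zigzag} send $[A]$ to $[A\oplus\Id]$. They thus
preserve the Fredholm index and $\bind$, and they preserve $p$ by definition. So
it suffices to check both assertions on one representative of each class in
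$K_1(\Sigma(\C,0))$.

By Proposition \ref{qiso} and Lemma \ref{pair}, such a class has the form
$q_*[gb]$, where $g\in GL_N(C(X))$ and $b\in GL_N(B)$, with $b=1$ over
$\partial X$. After a small perturbation, $g$ and $b$ are smooth and $b-1$ has
compact support in $S^*X^\circ$. Choose $\varphi\in C_c^\infty(X^\circ)$ with
$\varphi\,(b-1)=b-1$, and a pseudodifferential operator $Q$ of order zero on
$\widetilde X$ whose principal symbol is $b-1$, extended by zero. Then
\[
P=\Id+\varphi Q\varphi
\]
is elliptic on $\widetilde X$, and $A=gP_+$ represents $q(gb)$. Since
$\delta[g]=0$, we have
\[
p[A]=\delta[gb]=\delta[b].
\]

The class $\delta[b]$ is the difference class of $b$, so its extension by zero to
$T^*\widetilde X$ is the symbol class of $P$. The Atiyah--Singer theorem \cite{AS}
states that the topological index of this symbol class is $\ind P$. On the other
hand, $g$ is invertible, and $P=P_+\oplus\Id$ on
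$L^2(X)^N\oplus L^2(\widetilde X\setminus X)^N$. Therefore
\[
\ind A=\ind P_+=\ind P=\ind_t(p[A]).
\]

Finally, $A$ is multiplication by $g$ near $\partial X$ and has principal symbol
$gb$. Hence (ii) gives $\bind(A)=\delta[gb]=p[A]$.
\end{proof}

\end{document}
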